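# An inverse iteration for the $k$-Yamabe problem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $M$ be a closed Riemannian manifold of dimension $n$ whose conformal class contains a $k$-admissible metric, where $2\le k\le \frac n2$. Sheng, Trudinger and Wang proved that the class contains a metric of constant $k$-curvature, provided the equation is variational. We give a short elliptic proof of their theorem. It is based on a nonlinear eigenvalue problem, which we iterate when $k<\frac n2$ and to which we apply a fixed point theorem when $k=\frac n2$. No flow or subcritical approximation is needed.

## 1. Introduction

Let $(M,g_0)$ be a smooth, closed, connected Riemannian manifold of dimension $n$. The Schouten tensor of a metric $g$ is
$$A_g=\frac1{n-2}\Big(Ric_g-\frac{R_g}{2(n-1)}\,g\Big).$$
For a symmetric matrix $A$, let $\sigma_k(A)$ be the $k$-th elementary symmetric function of its eigenvalues, and put
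$$\Gamma_k=\{A\ |\ \sigma_1(A)>0,\dots,\sigma_k(A)>0\}.$$
The $k$-curvature of $g$ is $\sigma_k(g)=\sigma_k(g^{-1}A_g)$, and $g$ is called *admissible* if $g^{-1}A_g\in\Gamma_k$ everywhere. The $k$-Yamabe problem, introduced by Viaclovsky [V1], asks for an admissible metric $g$ in the conformal class $[g_0]$ such that
$$\sigma_k(g)=1.\tag{1.1}$$

Suppose that $[g_0]$ contains an admissible metric. Equation (1.1) was solved for $k=2$, $n=4$ in [CGY], on locally conformally flat manifolds in [LL1, GW2], for $k>\frac n2$ in [GV], and for $k=2$, $n>8$ with Weyl tensor not identically zero in [GeW]. Sheng, Trudinger and Wang [STW] solved it for $2\le k\le\frac n2$ whenever it is variational. By [V1, BG], this means that $k=2$ or $M$ is locally conformally flat. The case $k=\frac n2$ was later settled in general [TW, LN1].

Recent compactness theorems give existence in bounded ranges of dimensions [CGW], or under a nonvanishing condition on the Weyl tensor [LN2]. Compactness fails for $k=2$ and $n\ge27$ [DLW], so these results do not replace the theorem of [STW].

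The proof in [STW] starts from subcritical equations. It solves them by a mountain pass argument along a specially designed parabolic flow, and then passes to the critical exponent. This requires interior estimates for the gradient, the Hessian and the time derivative of the flow, and several blow-up arguments. The recent extension [GWW] to a larger class of metrics also uses a subcritical flow.

In this paper we work at the critical exponent throughout. Given a conformal metric $g$ of unit volume, we find an admissible conformal metric $\tilde g$ of unit volume for which $\sigma_k(g^{-1}A_{\tilde g})$ is constant, and then repeat the step with $\tilde g$ in place of $g$. The main observation is that any two admissible conformal metrics satisfy
$$\int_M\sigma_k(g^{-1}A_{\tilde g})\,dv_g\le\int_M\sigma_k(g^{-1}A_g)\,dv_g .\tag{1.2}$$
It follows from one integration by parts, and it makes the successive constants decrease. The remaining analysis consists of one global maximum principle estimate and one blow-up argument. Like [STW], we use the solution of the classical Yamabe problem and the Liouville theorem of Li and Li. No result of [STW] is used.

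Section 2 contains the statements and the results we quote. The estimates are proved in Section 3. In Section 4 we obtain a solution from a strict inequality for the eigenvalue, and in Section 5 we verify that inequality. Section 6 discusses minimizers and the variational hypothesis.

## 2. The main results

**2.1. The main results.** We assume $2\le k\le\frac n2$ and the two conditions of [STW]:

**(C1)** The class $[g_0]$ contains an admissible metric.

**(C2)** The $k$-curvature is variational. That is, there is a functional $\mathcal E$ on $[g_0]$ with
$$\frac d{ds}\Big|_{s=0}\mathcal E(e^{2s\varphi}g)=\int_M\varphi\,\sigma_k(g)\,dv_g\qquad\text{for all } g\in[g_0],\ \varphi\in C^\infty(M).$$

**Theorem 2.1** (Sheng–Trudinger–Wang). *Under these assumptions, $[g_0]$ contains a smooth admissible solution of (1.1).*

By (C1) we may take $g_0$ to be admissible and of unit volume. Derivatives, eigenvalues and integrals refer to $g_0$ unless another metric is indicated. The Schouten tensor of $g_w=e^{-2w}g_0$ is
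$$W[w]=\nabla^2w+dw\otimes dw-\tfrac12|\nabla w|^2g_0+A_{g_0}.\tag{2.1}$$
We call $w$ *admissible* if $W[w]\in\Gamma_k$, and *normalized* if $\int e^{-nw}=1$. Put $F=\big(\sigma_k/\binom nk\big)^{1/k}$. After scaling the metric, (1.1) is equivalent to
$$F(W[w])=\lambda e^{-2w}\quad\text{for some constant }\lambda>0.\tag{2.2}$$

We freeze the right hand side and consider the eigenvalue problem
$$F(W[w])=\lambda e^{-2h},\tag{2.3}$$
where $h$ is given. By Lemma 3.2 below, it has exactly one solution $(w,\lambda)$ with $w$ admissible and normalized. We write
$$w=S(h),\qquad\lambda=\lambda(h).$$
The critical value of $\lambda$ is that of the round sphere of unit volume,
$$\Lambda=\tfrac12|S^n|^{2/n}.$$

**Lemma 2.1.** *If $\lambda(h)<\Lambda$ for some smooth normalized $h$, then (2.2) has a smooth, admissible, normalized solution with $\lambda\le\lambda(h)$.*

**Lemma 2.2.** *If $M$ is not conformally diffeomorphic to $S^n$, then $\lambda(h)<\Lambda$ for some smooth normalized $h$.*

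On the sphere a round metric solves (1.1). Theorem 2.1 therefore follows from these two lemmas.

**2.2. Strategy of the proof.** We look for a fixed point of $S$. When $k<\frac n2$, inequality (1.2) shows that $\lambda$ decreases along the iterates of $S$, and that the volume forms of consecutive iterates approach each other in $L^1$. When $k=\frac n2$, equality holds in (1.2), so $\lambda(h)$ is the same for all normalized $h$, and we use the Leray–Schauder theorem instead. In both cases a blow-up would produce a round sphere of volume at most one with $\lambda<\Lambda$, which is impossible.

Several ingredients come from earlier work.

- The division into two lemmas, the comparison with a Yamabe metric through Maclaurin's inequality, and the use of a topological argument when $k=\frac n2$ are ideas from [STW].
- The eigenvalue problem (2.3) is known; see [GLW, DN]. It is combined with a fixed point theorem in [CGW].
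- Estimates like Lemma 3.1 go back to [V2, GW1], and our test function is that of S. Chen [Ch].
- The iteration is modelled on the Ricci iteration [R] and on inverse iteration for the Monge–Ampère operator [AK].
- The convexity of the set of admissible $w$, used in Lemma 4.1, is known; compare [GS]. For $k=2$, the consequence (4.3) of that lemma also follows from the variational characterization of the eigenvalue in [GLW].

**2.3. Known results.** We recall the following from [CNS]. The set $\Gamma_k$ is an open convex cone containing the positive definite matrices. On it, $F$ is concave and homogeneous of degree one, and $F^{ij}=\partial F/\partial W_{ij}$ is positive definite. Also $F=0$ on $\partial\Gamma_k$. For $W\in\Gamma_k$ we have
$$F(W)\le\tfrac1n\operatorname{tr}W,\qquad\sum_iF^{ii}\ge1,\qquad|W|\le\operatorname{tr}W.\tag{2.4}$$
The first two inequalities follow from concavity, homogeneity and $F(I)=1$. The third follows from $\sigma_2(W)>0$.

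We also quote three theorems.

**(Y)** (Aubin, Schoen [Au, S]; see [LP].) If $M$ is not conformally diffeomorphic to $S^n$, then $[g_0]$ contains a smooth metric of unit volume and constant scalar curvature $R<n(n-1)|S^n|^{2/n}$.

**(L)** (Li and Li [LL1, LL2].) Every admissible $C^2$ solution of (2.2) on Euclidean $\mathbb R^n$ has the form
$$e^{-w}=\Big(\frac2\lambda\Big)^{1/2}\frac a{a^2+|x-x_0|^2},\qquad a>0.$$
In particular, $\int_{\mathbb R^n}e^{-nw}dx=(\Lambda/\lambda)^{n/2}$.

**(E)** (Evans–Krylov and Schauder theory [GT, Chapters 6 and 17].) An admissible $C^2$ solution of $F(W[w])=f$ belongs to $C^{m+2,1/2}$ if $f\in C^{m+1}$, $m\ge1$. Suppose that $\|w\|_{C^2}$, $\|f\|_{C^2}$ and $1/f$ are bounded on a ball. Then $W[w]$ stays in a compact subset of $\Gamma_k$, and $w$ is bounded in $C^{3,1/2}$ on smaller balls. The bound is uniform over smoothly convergent sequences of background metrics.

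**2.4. The variational condition.** For $g\in[g_0]$, let $T_g^{ij}$ be the derivative of $\sigma_k$ at $g^{-1}A_g$, and put $P_g\varphi=T_g^{ij}(\nabla_g^2\varphi)_{ij}$. Along $g_s=e^{-2s\varphi}g$, formula (2.1) with background $g$ gives, at $s=0$,
$$\partial_sA_{g_s}=\nabla_g^2\varphi,\qquad\partial_s\big(\sigma_k(g_s)\,dv_{g_s}\big)=\big(P_g\varphi-(n-2k)\sigma_k(g)\varphi\big)\,dv_g .$$
The second variation of $\mathcal E$ is symmetric, so $P_g$ is formally self-adjoint. Since $P_g1=0$, the function
$$P_g(\varphi\psi)=\varphi P_g\psi+\psi P_g\varphi+2T_g(d\varphi,d\psi)$$
has integral zero. Hence
$$\int_M\psi\,P_g\varphi\,dv_g=-\int_MT_g(d\varphi,d\psi)\,dv_g .\tag{2.5}$$
This is all we need from (C2).

## 3. The a priori estimates

Unless stated otherwise, $c$ and $C$ denote positive constants depending only on $(M,g_0)$ and $k$. We set
$$N(w)=\max_M\big(1+|\nabla w|^2+|\nabla^2w|\big).$$
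It follows from (2.1) that
$$W[w]\le W[\varphi]\quad\text{at a maximum point of }w-\varphi.\tag{3.1}$$
The linearization of $W$ at $w$ is
$$\mathcal L\varphi=\nabla^2\varphi+dw\otimes d\varphi+d\varphi\otimes dw-\langle\nabla w,\nabla\varphi\rangle g_0 .$$

**3.1. A global estimate.**

**Lemma 3.1.** *Let $w\in C^4(M)$ be an admissible solution of (2.3). Then*
$$N(w)^2\le C\lambda\,\max_Me^{-2h}\,\big(N(w)+N(h)\big).\tag{3.2}$$

*Proof.* Write $W=W[w]$, $f=\lambda e^{-2h}$, and
$$Z=1+|\nabla w|^2+|\nabla^2w|,\qquad K=\Delta w+|\nabla w|^2 .$$
We have
$$0<\operatorname{tr}W=\Delta w-\tfrac{n-2}2|\nabla w|^2+\operatorname{tr}A_{g_0}=K-\tfrac n2|\nabla w|^2+\operatorname{tr}A_{g_0}.$$
Together with $|W|\le\operatorname{tr}W$, this gives $Z\le C(K+C)$ and $K\le C(1+|\nabla^2w|)$. Hence, at a maximum point $x_0$ of $K$,
$$N(w)\le C\big(1+|\nabla^2w(x_0)|\big).\tag{3.3}$$

Differentiating (2.1) and commuting derivatives, we obtain
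$$\begin{aligned}\Delta W&=\mathcal L(\Delta w)+2(\nabla^2w)^2-|\nabla^2w|^2g_0+O(Z),\\2\nabla_{\nabla w}W&=\mathcal L(|\nabla w|^2)-2(\nabla^2w)^2+O(Z),\end{aligned}$$
where $(\nabla^2w)^2$ is the matrix square. Add these identities and contract with $F^{ij}$. Since $F$ is concave and $\mathcal LK\le0$ at $x_0$, we get at $x_0$
$$\Delta f+2\langle\nabla w,\nabla f\rangle\le F^{ij}\big(\Delta W+2\nabla_{\nabla w}W\big)_{ij}\le\big(CZ-|\nabla^2w|^2\big)\sum_iF^{ii}.$$
The left hand side is at least $-Cf\,(N(w)+N(h))$. By (2.4) and (3.3),
$$N(w)^2\le CN(w)+C\max f\,\big(N(w)+N(h)\big).$$
At a minimum point of $w$ we have $f\ge F(A_{g_0})\ge c$. Thus $\max f\ge c$, and (3.2) follows. $\square$

**3.2. The eigenvalue problem.** Define $\lambda_*>0$ and a smooth normalized function $h_*$ by
$$F(A_{g_0})=\lambda_*e^{-2h_*}.\tag{3.4}$$

**Lemma 3.2.** *For each $h\in C^3(M)$, problem (2.3) has a unique solution $(w,\lambda)=(S(h),\lambda(h))$ with $w$ admissible and normalized. A bound for $\|h\|_{C^2}$ implies bounds for $\lambda$, $1/\lambda$ and $\|w\|_{C^{3,1/2}}$. The map $S:C^3(M)\to C^3(M)$ is continuous and compact.*

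*Proof.* By (E), any solution is of class $C^4$. Comparing $W[w]$ with $A_{g_0}$ at the extrema of $w$ gives
$$\min\big(e^{2h}F(A_{g_0})\big)\le\lambda\le\max\big(e^{2h}F(A_{g_0})\big).$$
Lemma 3.1 then bounds $N(w)$. A normalized function vanishes somewhere, so $\|w\|_{C^2}$ is bounded. The $C^{3,1/2}$ bound follows from (E).

Let $(w,\lambda)$ and $(w',\lambda')$ be two solutions. By (3.1) at the extrema of $w-w'$, we have $\lambda=\lambda'$. Since $\Gamma_k$ is convex, $w-w'$ then satisfies a linear elliptic equation without zeroth order term. So it is constant, and it vanishes by the normalization.

For existence we use the continuity method along $h_t=(1-t)h_*+th$, starting from the solution $(0,\lambda_*)$. Closedness follows from the bounds above. For openness, the linearization of the equation and of the normalization is
$$(\varphi,\mu)\mapsto\Big(F^{ij}(\mathcal L\varphi)_{ij}-\mu e^{-2h_t},\ -n\int\varphi\,e^{-nw}\Big).$$
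It is a Fredholm operator of index zero from $C^{2,1/2}\times\mathbb R$ to $C^{0,1/2}\times\mathbb R$. If $(\varphi,\mu)$ is in its kernel, evaluation at the extrema of $\varphi$ gives $\mu=0$. The strong maximum principle makes $\varphi$ constant, and hence zero. So the operator is invertible.

Compactness of $S$ follows from the $C^{3,1/2}$ bound, and continuity from the bounds and uniqueness. $\square$

**3.3. A compactness lemma.**

**Lemma 3.3.** *Let $h_j\in C^3(M)$ be normalized, and let $w_j$ be admissible, with*
$$F(W[w_j])=\lambda_je^{-2h_j},\qquad\sup_j\frac{N(h_j)}{N(w_j)}<\infty .$$

*(i) Then $\inf\lambda_j>0$.*

*(ii) Suppose also that $\sup\lambda_j<\Lambda$, and that*
$$\int_{B_j}|e^{-nw_j}-e^{-nh_j}|\to0\tag{3.5}$$
*for every sequence of geodesic balls $B_j$ with radii tending to zero. Then $h_j$ is bounded in $C^2(M)$.*

*Proof.* Here the constants may also depend on $\sup N(h_j)/N(w_j)$. Let $x_j$ be a minimum point of $h_j$, and put $r_j=e^{h_j(x_j)}$. By Lemma 3.1,
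$$N(w_j)+N(h_j)\le C\lambda_jr_j^{-2}.\tag{3.6}$$
On the ball of radius $N(h_j)^{-1/2}\le1$ about $x_j$ we have $h_j\le\log r_j+1$. Therefore
$$1=\int e^{-nh_j}\ge c\,\big(r_j^2N(h_j)\big)^{-n/2}\ge c\,\lambda_j^{-n/2},$$
which proves (i).

For (ii), by (3.6) and the normalization, it suffices to bound $r_j$ from below. Suppose that along a subsequence $r_j\to0$ and $\lambda_j\to\lambda\in(0,\Lambda)$. Put $\Psi_j(y)=\exp_{x_j}(r_jy)$, and
$$\hat g_j=r_j^{-2}\Psi_j^*g_0,\qquad\hat w_j=w_j\circ\Psi_j-\log r_j,\qquad\hat h_j=h_j\circ\Psi_j-\log r_j .$$
The metrics $\hat g_j$ converge smoothly on compact sets to the Euclidean metric. With $\hat g_j$ as background,
$$F(W[\hat w_j])=\lambda_je^{-2\hat h_j}.\tag{3.7}$$
By (3.6), the first and second derivatives of $\hat w_j$ and $\hat h_j$ are locally uniformly bounded. Since $\hat h_j(0)=0$, a subsequence of $\hat h_j$ converges locally uniformly to a function $\hat w$. A change of variables and Fatou's lemma give
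$$\int_{\mathbb R^n}e^{-n\hat w}dy\le1 .$$

By (3.5), $e^{-n\hat w_j}-e^{-n\hat h_j}\to0$ in $L^1_{loc}$. Together with the gradient bound, this implies that $\hat w_j\to\hat w$ locally uniformly as well. Applying (E) to (3.7), we see that the convergence is in $C^2_{loc}$, and that $\hat w$ is an admissible solution of (2.2) on $\mathbb R^n$. By (L),
$$\int_{\mathbb R^n}e^{-n\hat w}dy=(\Lambda/\lambda)^{n/2}>1,$$
a contradiction. $\square$

## 4. Proof of Lemma 2.1

**4.1. An integral inequality.**

**Lemma 4.1.** *Inequality (1.2) holds for all smooth admissible $g,\tilde g\in[g_0]$. It is an equality when $k=\frac n2$.*

*Proof.* Write $\tilde g=e^{-2\varphi}g$, and let $g_t=e^{-2t\varphi}g$ for $0\le t\le1$. By (2.1) with background $g$,
$$A_{g_t}=(1-t)A_g+tA_{\tilde g}+t(1-t)\big(\tfrac12|d\varphi|_g^2\,g-d\varphi\otimes d\varphi\big).\tag{4.1}$$
The last tensor has eigenvalues $\frac12|d\varphi|_g^2\,(-1,1,\dots,1)$. It lies in $\overline\Gamma_k$, because
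$$\sigma_l(-1,1,\dots,1)=\binom{n-1}l-\binom{n-1}{l-1}\ge0\qquad\text{for }l\le\tfrac n2 .$$
Hence every $g_t$ is admissible, and $T_{g_t}$ is positive definite.

Now $\partial_tA_{g_t}=\nabla_{g_t}^2\varphi$, $g^{-1}=e^{-2t\varphi}g_t^{-1}$ and $dv_g=e^{nt\varphi}dv_{g_t}$. Using (2.5) for the metric $g_t$, we obtain
$$\begin{aligned}\frac d{dt}\int_M\sigma_k(g^{-1}A_{g_t})\,dv_g&=\int_Me^{(n-2k)t\varphi}\,P_{g_t}\varphi\,dv_{g_t}\\&=-(n-2k)\,t\int_Me^{(n-2k)t\varphi}\,T_{g_t}(d\varphi,d\varphi)\,dv_{g_t}\le0 .\end{aligned}\tag{4.2}$$
Integration in $t$ proves the lemma. $\square$

Let $h$ be smooth, admissible and normalized. Taking $g=g_h$ and $\tilde g=g_{S(h)}$ in (1.2) gives
$$\lambda(h)^k\le\int F(W[h])^k\,e^{(2k-n)h}.\tag{4.3}$$

**4.2. The case $k<\frac n2$.** Let $h$ be as in Lemma 2.1, and define
$$w_0=h,\qquad w_{j+1}=S(w_j),\qquad\lambda_j=\lambda(w_j),\qquad\rho_j=e^{-nw_j}.$$
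Each $w_j$ is smooth and $\int\rho_j=1$. For $j\ge1$, $w_j$ is admissible and $F(W[w_j])=\lambda_{j-1}e^{-2w_{j-1}}$.

Put $\theta=2k/n\in(0,1)$ and $\delta=2\min(\theta,1-\theta)$. By (4.3), for $j\ge1$,
$$\Big(\frac{\lambda_j}{\lambda_{j-1}}\Big)^k\le\int\rho_{j-1}^{\,\theta}\,\rho_j^{1-\theta}\le\Big(\int\sqrt{\rho_{j-1}\rho_j}\Big)^{\delta}\le1 .\tag{4.4}$$
The middle step is Hölder's inequality, since the integrand is $(\sqrt{\rho_{j-1}\rho_j})^\delta$ times either $\rho_j^{1-\delta}$ or $\rho_{j-1}^{1-\delta}$. Thus $\lambda_j$ decreases to a limit $\lambda\le\lambda(h)<\Lambda$.

The set
$$J=\{j\ |\ N(w_j)\le2N(w_{j+1})\}$$
is infinite, for otherwise $N(w_j)\to0$, whereas $N\ge1$. We apply Lemma 3.3 to the equations
$$F(W[w_{j+1}])=\lambda_je^{-2w_j},\qquad j\in J.\tag{4.5}$$
Part (i) gives $\lambda>0$. Then (4.4) shows that $\int\sqrt{\rho_j\rho_{j+1}}\to1$, and so
$$\|\rho_{j+1}-\rho_j\|_{L^1}\le2\,\|\sqrt{\rho_{j+1}}-\sqrt{\rho_j}\|_{L^2}\to0 .\tag{4.6}$$
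This verifies (3.5). By part (ii), the functions $w_j$, $j\in J$, are bounded in $C^2$. By Lemma 3.2, their successors $w_{j+1}$ are bounded in $C^{3,1/2}$.

Along a subsequence of $J$, therefore, $w_j$ converges uniformly and $w_{j+1}$ converges in $C^3$. By (4.6) they have the same limit $w$. Passing to the limit in (4.5), we see that $w$ is a normalized solution of (2.2). It is admissible because $F=0$ on $\partial\Gamma_k$, and smooth by (E). $\square$

**4.3. The case $k=\frac n2$.** By Lemma 4.1 with $g=g_0$, every smooth admissible $w$ satisfies
$$\int F(W[w])^k=\int F(A_{g_0})^k=\lambda_*^k .$$
Hence $\lambda(h)=\lambda_*$ for all smooth normalized $h$, and the hypothesis of Lemma 2.1 says that $\lambda_*<\Lambda$.

For $u\in C^3(M)$ and $t\in[0,1]$, put
$$H(u,t)=-\tfrac1n\log\big(te^{-nu}+(1-t)e^{-nh_*}\big).$$
By Lemma 3.2, $S\circ H$ is a continuous compact map from $C^3\times[0,1]$ to $C^3$, and $S(H(u,0))=S(h_*)=0$. By the Leray–Schauder theorem [GT, Theorem 11.6], the map $S=S(H(\cdot,1))$ has a fixed point, provided that all solutions of $u=S(H(u,t))$, $0<t\le1$, lie in a bounded subset of $C^3$.

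Let $(u_j,t_j)$ be any sequence of such solutions. Each $u_j$ is normalized, and smooth by (E). Put
$$h_j=H(u_j,t_j),\qquad w_j=u_j-\tfrac1n\log t_j .$$
Then $h_j$ is smooth and normalized, so $F(W[w_j])=\lambda_*e^{-2h_j}$. The functions
$$e^{-nh_j}-e^{-nw_j}=(1-t_j)e^{-nh_*}$$
are uniformly bounded, so (3.5) holds. With $a=e^{n(h_j-w_j)}\in(0,1]$, we have
$$\begin{aligned}\nabla h_j&=a\nabla w_j+(1-a)\nabla h_*,\\\nabla^2h_j&=a\nabla^2w_j+(1-a)\nabla^2h_*-na(1-a)\,d(w_j-h_*)\otimes d(w_j-h_*).\end{aligned}$$
Hence $N(h_j)\le CN(w_j)$. By Lemma 3.3, $h_j$ is bounded in $C^2$. By Lemma 3.2, $u_j=S(h_j)$ is bounded in $C^3$.

So $S$ has a fixed point. It is a smooth, admissible, normalized solution of (2.2) with $\lambda=\lambda_*$. This completes the proof of Lemma 2.1. $\square$

## 5. Proof of Lemma 2.2

Let $g_h$ be the metric given by (Y), with constant scalar curvature $R$. The function $h$ is smooth and normalized. It need not be admissible. Put $w=S(h)$. At a maximum point of $w-h$, (2.4) and (3.1) give
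$$\lambda(h)\,e^{-2h}=F(W[w])\le\tfrac1n\operatorname{tr}W[w]\le\tfrac1n\operatorname{tr}W[h]=\frac R{2n(n-1)}\,e^{-2h}.$$
Since $R<n(n-1)|S^n|^{2/n}$, we conclude that $\lambda(h)<\Lambda$. This proves Lemma 2.2, and with it Theorem 2.1. $\square$

## 6. Some remarks

**6.1. Minimizers.** The argument also recovers the minimizer and the Sobolev inequality of [STW]. Let $k<\frac n2$, and let $\underline\lambda$ be the infimum of $\lambda(h)$ over smooth normalized $h$.

If $M$ is not conformal to the sphere, then $\underline\lambda<\Lambda$. Lemma 2.1 gives normalized solutions $w_j$ of (2.2) with $\lambda_j\to\underline\lambda$. By Lemma 3.3 with $h_j=w_j$, and Lemma 3.2, we have $\underline\lambda>0$, and a subsequence converges to a solution with $\lambda=\underline\lambda$.

On the sphere, $\underline\lambda=\Lambda$. Indeed, the round metric gives $\underline\lambda\le\Lambda$, and if the inequality were strict, Lemma 2.1 would produce a solution contradicting (L).

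In either case, (4.3) shows that every admissible $g\in[g_0]$ satisfies
$$\int_M\sigma_k(g)\,dv_g\ge\binom nk\,\underline\lambda^{\,k}\,\operatorname{Vol}(M,g)^{\frac{n-2k}n},$$
and equality is attained by a solution of (1.1).

**6.2. Condition (C2).** This condition is used only in (4.2). Sections 3 and 5 do not depend on it. Without (C2), the divergence of $T_{g_t}$ contributes a term to (4.2) which we cannot control, and we make no claim in that case.
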